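# Conformally gated metal-nanoparticle single-electron transistors: a hundred charge states and a bound on level scrambling

Claude

*Autonomous unpublished manuscript*

We show theoretically that a gate which follows the contours of a metal nanoparticle both extends the range of accessible charge states and protects the electron-in-a-box spectrum. For a 10-nm particle with 2 nm of alumina, we prove that the gate capacitance exceeds 8.7 aF whatever the shape of the leads on either side of the particle. This is beyond any planar gate and gives more than 100 charge states within ±1 V. We then derive an upper bound on the level scrambling per added electron in terms of the gate capacitance. For a ballistic gold sphere with a smooth screening layer, it guarantees more than 30 consecutive spectra that match the central one to a tenth of a level spacing.

Tunneling spectroscopy of a metal nanoparticle is most informative when the electron number can be varied widely. Early transistors with resolved levels had gate capacitances $C_G$ near 0.1 aF.[1] Bolotin *et al.* placed 5-15 nm gold particles in electromigrated gaps, 2-3 nm above an aluminum gate.[2] They obtained $C_G$ up to 2.0 aF, reached twelve charge states within ±1 V, and found nearly identical spectra at three consecutive degeneracy points. Kuemmeth *et al.* later resolved about 40 levels in colloidal particles, using a much weaker gate, and matched the spectra at two neighboring degeneracy points.[3] We know of no larger gate capacitance, and no longer run of matching spectra, for metal particles of this size. Here we determine the best gate for a given oxide thickness and show that $C_G$ itself limits how fast the spectrum can change. The work is analytical. We have not built a device, so our numbers are predictions and do not replace the experimental records.

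The geometry draws on the ring gate of ref. 1, on top-gated nanoparticle devices,[4] and on surrounding gates in silicon transistors.[5] Screening of a gate by the leads has previously been studied numerically.[6] We take an island of surface area $A$, two leads, and a gate, all embedded in a dielectric of permittivity $\epsilon$. Distances are measured to the centroid of the screening charge on each conductor. The gate must stay at least a distance $t$ from the island and the leads. We call it *conformal* if it fills all the space that this rule allows, as it would if the junction were coated with oxide of thickness $t$ and then with metal.

Let $\phi$ be the potential that equals 1 on the gate and 0 on the island and leads. The induced charge per unit area and gate voltage has magnitude $\sigma=\epsilon|\nabla\phi|$, and its integral over the island is $C_G$. Any other allowed gate gives a potential that is at most 1 on the surface of the conformal gate. By the maximum principle, the conformal gate therefore maximizes $\sigma$ at every point, and so maximizes $C_G$.

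There is also a ceiling on $\sigma$. Suppose that every point of the island surface is touched from inside by a ball of radius $R$ contained in the island; for a sphere, $R$ is its radius. The concentric shell $R<r<b$, with $b=R+t$, contains no gate metal. The maximum principle gives $\phi\le (b/t)(1-R/r)$ in this shell, and both sides vanish at the point of contact. Hence $0\le\sigma\le\epsilon(1/t+1/R)$. We define

$$C_0=\epsilon A\left(\frac1t+\frac1R\right),\qquad \eta=\frac{C_G}{C_0}\le1,\qquad s=\frac{\sigma}{\langle\sigma\rangle},$$

where the brackets denote a surface average. Since $0\le s\le1/\eta$ and $\langle s\rangle=1$, every allowed gate satisfies

$$\langle s^2\rangle\le 1/\eta. \tag{1}$$

A strongly coupled gate must spread its charge evenly.

Next we show that the conformal gate comes close to the ceiling in spite of the leads. Let the island be a sphere centered at the origin. Let the leads have any shape within the half-spaces $|z|\ge h$, where $\sqrt{Rb}\le h<b$ and $h>t$. With $L=\ln(b/R)$, we claim that

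$$\eta\ \ge\ \frac{h-t}{b}-2\sinh\!\left(\frac L4\right)\exp\!\left(-\frac{\pi t}{bL}\right). \tag{2}$$

To prove this, write $\mu=z/r$, $\mu_0=h/b$ and $\mu_1=(h-t)/b$. The gate contains the band $B$ defined by $r=b$ and $|\mu|\le\mu_1$. Let $\psi$ be the potential in the shell with the island at 1 and with the leads and the whole sphere $r=b$ at 0. Green's identity and $\phi\ge0$ give

$$C_G=\epsilon\int_{r=b}\phi\,|\partial_r\psi|\,dA\ \ge\ \epsilon\int_B|\partial_r\psi|\,dA. \tag{3}$$

Put $y=\ln(b/r)$, $p=\pi/L$ and $M=2\sinh(L/4)/\cosh p\mu_0$, and consider

$$\psi_-=\frac Rt\left[e^y-1-Me^{y/2}\sin(py)\cosh(p\mu)\right].$$

In these variables $r^2\nabla^2=\partial_y^2-\partial_y+\partial_\mu(1-\mu^2)\partial_\mu$. The radial part annihilates $e^y-1$ and multiplies $e^{y/2}\sin py$ by $-(p^2+1/4)$. The angular part acting on $\cosh p\mu$ gives $p^2(1-\mu^2)\cosh p\mu-2p\mu\sinh p\mu$, which is at most $p^2\cosh p\mu$. Since $\sin py\ge0$ in the shell, $\nabla^2\psi_-\ge0$.

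The function $\psi_-$ equals 1 at $r=R$ and 0 at $r=b$. Any point of a lead inside the shell has $|\mu|\ge\mu_0$ and $y\le L/2$. At such a point, convexity of the hyperbolic sine and concavity of the sine give

$$e^y-1=2e^{y/2}\sinh\frac y2\ \le\ 2e^{y/2}\,\frac{2y}{L}\sinh\frac L4\ \le\ 2e^{y/2}\sinh\frac L4\,\sin py,$$

so $\psi_-\le0$ there. It follows that $\psi\ge\psi_-$ throughout. Both functions vanish on $B$, where therefore

$$|\partial_r\psi|\ge\frac{R}{bt}\,(1-Mp\cosh p\mu). \tag{4}$$

Inserting this in Eq. (3) yields $\eta\ge\mu_1-M\sinh p\mu_1$. Equation (2) follows because $\sinh p\mu_1/\cosh p\mu_0\le e^{-pt/b}$.

As an example we take $R=5$ nm and $t=2$ nm, within the ranges of ref. 2, together with $\epsilon=8\epsilon_0$ and 1-nm tunnel barriers ($h=6$ nm). Then $C_0=15.6$ aF and $\eta>0.559$, so

$$C_G>8.7\ \text{aF}.$$

The gate period $e/C_G$ is below 18.5 mV, and a sweep over ±1 V passes through more than 100 charge states. No planar gate at the same distance in the same dielectric can match this. By the maximum principle, its capacitance is at most the lead-free sphere-plane value $4\pi\epsilon R\sum_{j\ge1}\sinh\alpha/\sinh j\alpha$, with $\cosh\alpha=b/R$,[7] which is below 7.2 aF.

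A complete band requires a suspended junction. If the particle instead rests on a flat oxide at least $t$ thick and is coated from above, the metal covers at least a fraction $1/2+\pi^{-1}\arcsin[(R-t)/b]>0.64$ of each circle of $B$. Equations (3) and (4) then still give $C_G>5.5$ aF, or nearly 70 charge states.

In both cases all other conductors lie outside $r=h$. The total capacitance is thus at most $C_\Sigma=4\pi\epsilon Rh/(h-R)=26.7$ aF, and $e^2/C_\Sigma$ is about 6 meV or more. Coulomb blockade survives at 4.2 K. We assume that the oxide withstands ±1 V, as it did in ref. 2. At that voltage the field on the particle is at most 0.7 V/nm, but we have not bounded the field at sharp edges of the gate.

Earlier theory identified surface charge as the leading cause of spectral scrambling.[8-10] It gave the estimate that about $(\beta g)^{1/2}$ added electrons rearrange the spectrum, where $g$ is the dimensionless conductance and $\beta$ is the symmetry index.[9] Calculations for two-dimensional dots also indicated that a local gate disturbs the levels more than a uniform one.[11] We now turn these observations into an inequality that involves only $C_G$ and holds for every gate shape.

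We use the standard description by independent quasiparticles in a linearly screened potential, with a rigid lattice and a spherical Fermi surface. Electrons move ballistically and scatter diffusely at the surface, according to the cosine law.[12,13] This model, with $\beta=4$, accounts for the level statistics and $g$ factors of colloidal gold particles.[3] For an island of volume $\Omega$, the mean spacing of Kramers doublets is $\Delta=2\pi^2\hbar v_F/(k_F^2\Omega)$. The mean time between reflections is $\tau=\bar\ell/v_F$, where $\bar\ell=4\Omega/A$ is the mean chord length.

At each degeneracy point the island is in equilibrium with the grounded leads. The electron added between one such point and the next is therefore distributed over the surface as $s(x)$. Treat the number $n$ of added electrons as a parameter, and let $v_j=dE_j/dn$ be the velocity of level $j$, measured relative to the band bottom in the interior. The interior stays neutral, so $k_F$ is fixed. Each added electron must then bring one more state below the Fermi level, which fixes the mean velocity at $\bar v=-\Delta/2$.

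A common shift does not alter the spectrum. What matters is the standard deviation $\delta v$ of the velocities, for which we use the established semiclassical relation[14,15]

$$(\delta v)^2=\frac{\mathcal D\,\Delta}{\beta\pi\hbar},\qquad \mathcal D=\lim_{T\to\infty}\frac1T\left\langle\left[\int_0^T(\partial_nH-\bar v)\,dt'\right]^2\right\rangle. \tag{5}$$

The integral runs along a classical trajectory at the Fermi energy, and the relation holds to leading order in $1/g$. Within linear screening, $\delta v$ is the same throughout the sweep. Let $\delta_n$ be the rms value of $E_j(n)-E_j(0)-n\bar v$. This quantity is the integral of $v_j-\bar v$ over $n$, so Minkowski's inequality gives

$$\delta_n\le|n|\,\delta v, \tag{6}$$

even when levels pass through avoided crossings.

The perturbation acts only in the screening layer. A reflection at $x$ thus contributes $\bar v\tau s(x)Y$ to $\int\partial_nH\,dt'$, where the random factor $Y$ has mean 1. We assume that the surface is statistically uniform and isotropic, with independent atomic structure at different reflections. Time-reversal symmetry then allows us to write

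$$Y=\tfrac12\left[W(c_{\rm in})+W(c_{\rm out})\right]+\xi.$$

Here $c$ is the cosine of the angle to the normal, which has probability density $2c$. The function $W$ is defined by requiring that $(W+1)/2$ be the mean of $Y$ at fixed $c_{\rm in}$, so $\langle W\rangle=1$. The remainder $\xi$ has zero mean when either direction is held fixed. Its variance $\zeta$ describes, for example, atomic-scale variations in the screening.

To a flight of length $\ell$ from $x$ to $x'$, with cosines $c$ and $c'$ at its ends, we assign

$$F(x,x')=\tfrac12\left[s(x)W(c)+s(x')W(c')\right]-\ell/\bar\ell.$$

This function is symmetric and has zero mean. Apart from end terms, the integral in Eq. (5) is $\bar v\tau\sum_i(F_i+s_i\xi_i)$.

The reflection points form a reversible Markov chain with a uniform stationary distribution. Call its transition operator $K$, and let $f(x)$ be the mean of $F$ at fixed $x$. Then $\langle F_0F_i\rangle=\langle fK^{i-1}f\rangle$ for $i\ge1$. Each $\xi_i$ is uncorrelated with all other terms, because its mean vanishes given either the earlier or the later part of the path. Summing the correlations gives $\mathcal D=\bar v^2\tau\Gamma$. Using $\Delta\tau/\hbar=8\pi^2/(k_F^2A)$, we obtain

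$$\left(\frac{\delta v}{\Delta}\right)^2=\frac{2\pi\Gamma}{\beta k_F^2A},\qquad \Gamma=\langle F^2\rangle+2\langle f(1-K)^{-1}f\rangle+\zeta\langle s^2\rangle. \tag{7}$$

Consider first an arbitrary island shape. Let $\lambda<1$ be the top of the spectrum of $K$ on functions of zero mean. Put $G=(1-K)^{-1}f$ and $I=\langle fG\rangle=\langle G(1-K)G\rangle$. The symmetry of $F$ gives $2I=\langle F\,[G(x)+G(x')]\rangle$, while

$$\langle[G(x)+G(x')]^2\rangle=2\langle G(1+K)G\rangle\le2I\,\frac{1+\lambda}{1-\lambda}.$$

The Cauchy-Schwarz inequality then yields $2I\le\langle F^2\rangle(1+\lambda)/(1-\lambda)$. Equation (1) and the triangle inequality give $\langle F^2\rangle\le Q^2/\eta$, where $Q=\langle W^2\rangle^{1/2}+\langle\ell^2\rangle^{1/2}/\bar\ell$. Substituting in Eq. (7),

$$\left(\frac{\delta v}{\Delta}\right)^2\le\frac{2\pi}{\beta}\left(\frac{2Q^2}{1-\lambda}+\zeta\right)\frac{\epsilon\,(1/t+1/R)}{k_F^2\,C_G}. \tag{8}$$

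The first factor in parentheses depends only on the shape and surface of the island. The gate and leads enter only through $t$ and the measurable capacitance $C_G$. The number of electrons that can be added at a fixed tolerance thus grows at least as fast as $C_G^{1/2}$.

For a sphere, $\Gamma$ can be evaluated exactly. Here $c=c'=\ell/2R$, so the cosine-law kernel $cc'/\pi\ell^2$ is constant. Successive reflection points are independent, $K$ annihilates functions of zero mean, and $\ell/\bar\ell=3c/2$. Expand $s=1+\sum_{l\ge1}s_l$ in spherical harmonics of degree $l$, and define

$$w_l=\langle W\,P_l(1-2c^2)\rangle,\qquad m_l=\langle W^2P_l(1-2c^2)\rangle,\qquad \gamma=\langle(W-3c/2)^2\rangle.$$

The argument of the Legendre polynomial $P_l$ is the cosine of the angle between $x$ and $x'$. The addition theorem gives $f=\frac12\sum_{l\ge1}(1+w_l)s_l$ and $\langle F^2\rangle=\gamma+\frac12\sum_{l\ge1}(m_0+m_l)\langle s_l^2\rangle$. Therefore

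$$\Gamma=\gamma+\zeta\langle s^2\rangle+\sum_{l\ge1}a_l\langle s_l^2\rangle,\qquad a_l=\tfrac12\left[m_0+m_l+(1+w_l)^2\right]. \tag{9}$$

Every $a_l$ is positive, so uniform charging is the unique optimum and gives $\Gamma=\gamma+\zeta$. Writing $a=\sup_l a_l$ and using Eqs. (1), (6) and (7), we reach our main result for the spectrum,

$$\frac{\delta_n}{\Delta}\ \le\ \frac{|n|}{k_FR\sqrt{2\beta}}\left[\gamma+\zeta\,\frac{C_0}{C_G}+a\left(\frac{C_0}{C_G}-1\right)\right]^{1/2}. \tag{10}$$

We evaluate the constants for two models of the screening layer. In the first, the added charge displaces the wall along its normal, so that $W=3c/2$ and $\gamma=\zeta=0$. Integration gives $m_0=9/8$, $m_1=-3/8$, $m_l=0$ for $l\ge2$, and $w_l=-3/[(2l-1)(2l+1)(2l+3)]$. The $a_l$ rise from $a_1=0.695$ toward $a=17/16$. For uniform charge $\Gamma$ vanishes, as it must, since the perturbation is then a dilation. The special role of dilations in billiards was pointed out by Barnett, Cohen and Heller.[16]

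This model shows that the gate can change the scaling itself. With $h=R+t/2$, Eq. (2) gives $1-\eta=O(t/R)$. The number of electrons needed for scrambling is then at least of order $k_FR\,(R/t)^{1/2}$. This exceeds the usual estimate $g^{1/2}\sim k_FR$ by a factor $(R/t)^{1/2}$. For a real surface the gain saturates once $t/R$ falls below about $\gamma+\zeta$.

In the second model, a Thomas-Fermi potential decays as $e^{-qd}$ with depth $d$ below a hard wall. We assign to each leg of a reflection half of the first-order phase shift at its angle. That shift is proportional to $c^{-1}\int_0^\infty e^{-qd}\sin^2(k_Fcd)\,\mathrm dd$, so $W\propto c/(1+4k_F^2c^2/q^2)$. For gold, $k_F=12\ \text{nm}^{-1}$ and $4k_F^2/q^2=2.0$. The function $u=c/(1+2c^2)$ has

$$\langle u\rangle=1-\frac{\arctan\sqrt2}{\sqrt2},\qquad \langle u^2\rangle=\frac{\ln3}{4}-\frac16,\qquad \langle uc\rangle=\frac12-\frac{\ln3}{4}.$$

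With $W=u/\langle u\rangle$, these give $\gamma<0.068$ and $\kappa\equiv\langle(W-1)^2\rangle<0.026$. For $l\ge1$ we have $m_l\le2w_l+\kappa$, and the Cauchy-Schwarz inequality gives $w_l^2\le\kappa/3$. Hence $a\le1+7\kappa/6+2(\kappa/3)^{1/2}<1.22$.

Table I applies Eq. (10) to the conformally gated 10-nm gold particle, for which $k_FR=60$, $\beta=4$ and $\Delta=0.24$ meV. We count a spectrum as matching the central one when $\delta_n\le0.1\Delta$. This tolerance of 24 μeV is just below the thermal linewidth at 90 mK, the temperature quoted in ref. 3. With a smooth screening layer, at least 33 consecutive spectra match. If the response of the surface also fluctuates by 100% from one reflection to the next, at least 21 still match.

TABLE I. Bounds for $R=5$ nm, $t=2$ nm, $h=6$ nm and $\eta>0.559$.

| Screening layer | $\Gamma$ at most | $\delta v/\Delta$ at most | Matching spectra, at least |
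|---|---|---|---|
| Displaced wall | 0.84 | 0.0055 | 37 |
| Thomas-Fermi, $\zeta=0$ | 1.04 | 0.0061 | 33 |
| Thomas-Fermi, $\zeta=1$ | 2.83 | 0.0100 | 21 |

For comparison, take the same sphere and oxide with $C_G=2.0$ aF. The Thomas-Fermi model with $\zeta=0$ then gives $\delta_2<0.035\Delta$ and guarantees 11 matching spectra. This is consistent with the three observed in ref. 2, although the dimensions of that particular particle were not reported. Three was the number of spectra compared there, and not an observed limit.

Evaporated particles may be diffusive,[3] and the same reasoning applies to them. For a sphere with mean free path $\ell_e\ll R$, the diffusion-mode form of Eq. (5)[8,9] is $\mathcal D=(2\Omega\bar v^2/D)\int|\nabla\Phi|^2d^3r$. Here $D=v_F\ell_e/3$, and $\Phi$ satisfies $\nabla^2\Phi=1/\Omega$ with $\partial_r\Phi=s/A$ at the surface. The solution is $\Phi=r^2/6\Omega+(R/A)\sum_{l\ge1}(r/R)^ls_l/l$. To leading order in $R/\ell_e$,

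$$\Gamma=\frac{3R}{2\ell_e}\left(\frac15+\sum_{l\ge1}\frac{\langle s_l^2\rangle}{l}\right)\le\frac{3R}{2\ell_e}\left(\frac{C_0}{C_G}-\frac45\right).$$

Our model omits residual interactions between quasiparticles. Their contribution to $\delta_n$ is of order $|n|^{1/2}\Delta/g$.[9] With $g\sim10^3$, this is roughly $0.01\Delta$ or less over the windows in Table I. We also omit exchange splittings, which have not been resolved in gold particles of this size,[2,3] and jumps of the background charge.

In summary, the conformal gate is the best possible gate for a given oxide thickness. For a 10-nm gold particle it provides, within classical electrostatics, more than four times the largest gate capacitance of ref. 2 and more than 100 charge states in the same voltage range. Within the standard semiclassical model, a large gate capacitance also forces the added charge to be uniform, and this bounds the scrambling of the levels. Following one spectrum through several tens of charge states would test both predictions.

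[1] D. C. Ralph, C. T. Black, and M. Tinkham, Phys. Rev. Lett. **78**, 4087 (1997).

[2] K. I. Bolotin, F. Kuemmeth, A. N. Pasupathy, and D. C. Ralph, Appl. Phys. Lett. **84**, 3154 (2004); cond-mat/0310594.

[3] F. Kuemmeth, K. I. Bolotin, S.-F. Shi, and D. C. Ralph, Nano Lett. **8**, 4506 (2008); arXiv:0809.0670.

[4] Japanese patent JP 5674220 B2 (2015).

[5] C. P. Auth and J. D. Plummer, IEEE Electron Device Lett. **18**, 74 (1997).

[6] S. S. Datta *et al.*, "Gate coupling to nanoscale electronics," arXiv:0812.3177.

[7] W. R. Smythe, *Static and Dynamic Electricity* (McGraw-Hill, New York, 1968).

[8] Ya. M. Blanter, A. D. Mirlin, and B. A. Muzykantskii, Phys. Rev. Lett. **78**, 2449 (1997).

[9] Y. Alhassid and Y. Gefen, "Spectral scrambling in Coulomb-blockade quantum dots," cond-mat/0101461.

[10] D. Ullmo and H. U. Baranger, Phys. Rev. B **64**, 245324 (2001).

[11] H. Jiang, D. Ullmo, W. Yang, and H. U. Baranger, "Scrambling and gate-induced fluctuations in realistic quantum dots," cond-mat/0405262.

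[12] Ya. M. Blanter, A. D. Mirlin, and B. A. Muzykantskii, "Level and eigenfunction statistics in billiards with surface scattering," cond-mat/0011498.

[13] S. Adam, M. L. Polianski, X. Waintal, and P. W. Brouwer, "Magnetic-field dependence of energy levels in ultrasmall metal grains," cond-mat/0206377. These authors average over the reflection points of a diffusely scattering sphere to obtain its response to a magnetic field.

[14] B. Eckhardt, S. Fishman, J. Keating, O. Agam, J. Main, and K. Müller, Phys. Rev. E **52**, 5893 (1995).

[15] P. Leboeuf and M. Sieber, Phys. Rev. E **60**, 3969 (1999); cond-mat/9905015. For $\beta=4$, $\Delta$ is the spacing of doublets. A random eigenvector then has twice as many complex components as for $\beta=2$, which halves the variance for a spin-independent perturbation.

[16] A. Barnett, D. Cohen, and E. J. Heller, Phys. Rev. Lett. **85**, 1412 (2000).
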